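\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sU}{\mathcal U}
\newcommand{\sF}{\mathcal F}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of LILs for occupation times]{A short proof of the laws of the iterated logarithm for truncated occupation times of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim and Lee proved laws of the iterated logarithm (LIL), at zero and at infinity, for the time that a Markov process on a metric measure space spends in a ball before a given horizon. We give one short and self-contained proof for both regimes. Its main step is a hole-filling inequality for expected occupation times, which comes from a single use of the Markov property at a fixed time. The proof also gives more. The limiting fraction of time spent in the ball decays polynomially as the horizon grows, the assumption on the tails of the jump measure is not needed at zero, and at infinity only balls centered at one point have to be controlled.
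\end{abstract}

\maketitle

\section{Introduction}

A law of the iterated logarithm (LIL) for occupation times describes the exceptional scales at which a path stays unusually long in a ball. For transient Brownian motion, the total time spent in the ball of radius $r$ has upper envelope of order $r^2\log|\log r|$. This is due to Ciesielski and Taylor \cite{CT} for $r\to0$ and to Donsker and Varadhan \cite{DV} for $r\to\infty$. For a recurrent process the total time is infinite, and one has to stop at a finite horizon. Shieh obtained an LIL of this truncated kind for strictly stable processes; see \cite[Section 1]{CKL3} for an account.

Cho, Kim and Lee \cite[Theorems 2.4 and 2.6]{CKL3} extended the truncated LIL to standard Markov processes with no exact scaling. Let $\sU(B,t)$ be the time spent in $B$ up to time $t$, and let $\phi(r)$ be the time scale for leaving $B(x,r)$. They showed that
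\begin{equation}\label{e:intro}
\limsup_{r\to0\ (\text{resp. } r\to\infty)}
\frac{\sU\big(B(x,r),\,\kappa\phi(r)\log|\log\phi(r)|\big)}{\kappa\phi(r)\log|\log\phi(r)|}
=f(\kappa)\quad\text{a.s.},
\end{equation}
where $f$ is deterministic, positive and non-increasing, equals $1$ for small $\kappa$, and tends to $0$ as $\kappa\to\infty$.

The last property is the hard one. Its proof in \cite{CKL3}, the only one we know of, is an induction that lowers a bound $1-m\delta$ on the occupation fraction by $\delta$ at each step. Each step classifies the excursions between two pairs of balls and estimates their exponential moments. The induction is carried out once at zero and again at infinity. The proof of \eqref{e:intro} also relies on exit time estimates, a Chung-type LIL and a zero-one law from \cite{CKL1,CKL2}.

The aim of this paper is to prove \eqref{e:intro} without these ingredients. Label the balls by their time scale, so that $B_s$ is the ball that is left in a time of order $s$. For a suitable constant $K$, a process started in $B_s$ is found in the annulus $B_{Ks}\setminus B_s$, at a fixed time not exceeding $Ks$, with probability at least $1/K$. Integrating this fact along the path gives
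\begin{equation}\label{e:intro-hole}
(1+K^{-1})\,\EE^y\big[\sU(B_s,T)\big]\le \EE^y\big[\sU(B_{Ks},T+Ks)\big]
\end{equation}
for every starting point $y$. Iterating \eqref{e:intro-hole} shows that the expected fraction of $[0,\kappa s]$ spent in $B_s$ is $O(\kappa^{-\gamma})$. Khas'minskii's lemma and the Borel--Cantelli lemma then give $f(\kappa)=O(\kappa^{-\gamma})$. No excursions are counted, and the argument is the same at zero and at infinity.

The tools have earlier sources. The passage from an annulus to a ball in \eqref{e:intro-hole} is Widman's hole-filling device \cite{Wi}. That each departure from a ball forces some time to be spent outside it is already the idea behind the induction in \cite{CKL3}. Khas'minskii's lemma \cite{Kh} is used there too, for the total occupation time of a transient process. Li and Sun \cite{LS} compare resolvents with those of annuli for a different purpose, namely heat kernel upper bounds for diffusions. Our proof that $f(\kappa)=1$ for small $\kappa$ follows the classical scheme for Chung-type laws (cf.\ \cite{KKW,CKL2}), with a direct form of the conditional Borel--Cantelli argument of \cite[Proposition 5.1]{CKL1}. The zero-one law is proved by Doeblin's contraction argument. We prove everything we use, apart from textbook facts on martingales and standard processes \cite{BG}. The further results of \cite{CKL3}, on total occupation times and on additive functionals of recurrent processes, are not treated here.

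\medskip

\noindent{\bf Notations}: We write $f\simeq g$ if $f/g$ is bounded above and below by positive constants on the range considered. The minimum and maximum of $a,b$ are $a\wedge b$ and $a\vee b$. Throughout,
\[
h(s):=s\log|\log s|.
\]
Near $0$ and near $\infty$, the function $h$ is positive, continuous and strictly increasing, with limits $0$ and $\infty$ respectively.

\section{Settings and Main results}\label{s:setting}

\subsection{Settings}

Let $(M,d)$ be a locally compact separable metric space, $o\in M$ a base point, and $\mu$ a Radon measure of full support. Balls $B(x,r)$ are open, and $V(x,r):=\mu(B(x,r))$. Let $X=(X_t,\sF_t,\theta_t,\PP^x)$ be a Borel standard Markov process on $M$, with cemetery $\partial$ and lifetime $\zeta$. In particular, $X$ is strong Markov, and its paths are right continuous with left limits in $M$ on $(0,\zeta)$. For a Borel set $D\subset M$, put
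\[
\tau_D:=\inf\{t>0:X_t\notin D\},\qquad \sU(D,t):=\int_0^t\mathbf 1_D(X_u)\,du .
\]

The assumption at zero concerns an open set $U\subset M$. Let $\delta_U(x)$ be the distance from $x$ to $M\setminus U$.

\medskip

\noindent{\bf Assumption A.} There are constants $R_0>0$, $C_0\in(0,1)$, $C_1>1$, $C_2,C_4,\dots,C_7>0$ and a function $\phi:U\times(0,R_0)\to(0,\infty)$, continuous and increasing in its second variable, such that for $x\in U$ and $0<r<R_0\wedge(C_0\delta_U(x))$,
\begin{gather}
C_1^{-1}\phi(y,r)\le\phi(x,r)\le C_1\phi(y,r)\quad\text{for } y\in B(x,r),\tag{CE}\label{CE}\\
\phi(x,0+)=0,\qquad \phi(x,r)\le C_2\,\phi(x,r/2),\tag{US}\label{US}\\
C_4e^{-C_5n}\le\PP^x\big(\tau_{B(x,r)}\ge n\phi(x,r)\big)\le C_6e^{-C_7n}\quad\text{for } n=1,2,\dots\tag{SP}\label{SP}
\end{gather}

At infinity we suppose, as in \cite{CKL3}, that $X$ has a L\'evy system $(J(x,dy),dt)$. The only part of this that we use is the identity
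\begin{equation}\label{e:levy}
\PP^y\big(\zeta\le t,\ X_{\zeta-}\text{ exists in }M\big)=\EE^y\int_0^{t\wedge\zeta}J(X_u,\{\partial\})\,du .
\end{equation}
We write $p^D$ for the transition density with respect to $\mu$ of $X$ killed on leaving $D$.

\medskip

\noindent{\bf Assumption B.} We have $J(x,\{\partial\})=0$ for all $x\in M$. There are constants $\eta\in(0,1)$, $\ell>1$, $R_\infty\ge2\vee\ell$, $c_l,c_\mu,C_\mu,d_1,d_2,C_2>0$ and a continuous increasing function $\varPhi:[1,\infty)\to(0,\infty)$ such that for $r\ge s>R_\infty$, the density $p^{B(o,r)}$ exists and
\begin{gather}
c_\mu(r/s)^{d_1}\le V(o,r)/V(o,s)\le C_\mu(r/s)^{d_2},\tag{VRD}\label{VRD}\\
2\varPhi(r/\ell)\le\varPhi(r)\le C_2\,\varPhi(r/2),\tag{ULS}\label{ULS}\\
p^{B(o,r)}(\varPhi(\eta r),y,z)\ge c_l/V(o,r)\quad\text{for } y,z\in B(o,\eta^2r).\tag{NDL}\label{NDL}
\end{gather}

\begin{remark}\label{r:compare}
(i) Assumption A is the hypothesis of \cite[Theorem 2.4]{CKL3} with the tail bound on $J$ deleted. The upper bound in \eqref{SP} is misprinted in the arXiv version of \cite{CKL3}. We state it as it is used there, and as it appears in \cite[(A4)]{CKL2}.

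(ii) Assumption B follows from the hypotheses of \cite[Theorem 2.6]{CKL3}. These consist of \eqref{ULS} together with \eqref{VRD}, \eqref{NDL} and the bound $J(x,(M\cup\{\partial\})\setminus B(x,r))\le C_3/\varPhi(r)$ for every center $x$ and all radii above a threshold depending on $x$. Since $\varPhi(r)\to\infty$ by \eqref{ULS}, the last bound gives $J(x,\{\partial\})=0$.
\end{remark}

\subsection{Main results}

By Remark \ref{r:compare}, the next two theorems contain Theorems 2.4 and 2.6 of \cite{CKL3}.

\begin{thm}\label{t:zero}
Under Assumption A, there is a deterministic function $f_0:U\times(0,\infty)\to[0,1]$ such that for all $x\in U$ and $\kappa>0$,
\begin{equation}\label{e:zero}
\limsup_{r\to0}\frac{\sU\big(B(x,r),\,\kappa h(\phi(x,r))\big)}{\kappa h(\phi(x,r))}=f_0(x,\kappa),\qquad\PP^x\text{-a.s.}
\end{equation}
There are $\kappa_0,\gamma>0$, depending only on $C_1,C_2,C_4,\dots,C_7$, such that for every $x\in U$:
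\begin{itemize}
\item[(P1)] $f_0(x,\cdot)$ is strictly positive and non-increasing;
\item[(P2)] $f_0(x,\kappa)=1$ for $\kappa\le\kappa_0$;
\item[(P3)] $f_0(x,\kappa)\le110\,\kappa^{-\gamma}$ for $\kappa\ge1$.
\end{itemize}
In particular, $f_0(x,\kappa)\to0$ as $\kappa\to\infty$, uniformly on $U$.
\end{thm}

At infinity the time scale is the regularization of $\varPhi$ introduced in \cite{CKL3},
\[
\vp(r):=\int_1^ru^{-1}\varPhi(u)\,du,\qquad r>1.
\]

\begin{thm}\label{t:infty}
Under Assumption B, there is a deterministic non-increasing function $f_\infty:(0,\infty)\to(0,1]$ such that for all $x,z\in M$ and $\kappa>0$,
\begin{equation}\label{e:infty}
\limsup_{r\to\infty}\frac{\sU\big(B(x,r),\,\kappa h(\vp(r))\big)}{\kappa h(\vp(r))}=f_\infty(\kappa),\qquad\PP^z\text{-a.s.}
\end{equation}
There are $\kappa_\infty,\gamma>0$ such that $f_\infty(\kappa)=1$ for $\kappa\le\kappa_\infty$ and $f_\infty(\kappa)\le110\,\kappa^{-\gamma}$ for $\kappa\ge1$.
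\end{thm}

\section{Preliminary}\label{s:prelim}

We reduce both assumptions to the following condition, in which the metric no longer appears.

\begin{defn}\label{d:H}
Let $s_*\in\{0,\infty\}$ and $K\ge2$. An increasing family $(B_s)$ of open subsets of $M$, indexed by the numbers $s>0$ near $s_*$, satisfies ${\rm H}(K)$ \emph{at} $s_*$ if for every $s$ close enough to $s_*$ there is $t(s)\in(0,Ks]$ such that for all $y\in B_s$,
\begin{gather}
\PP^y(\tau_{B_{Ks}}>t)\ge K^{-1-t/s}\quad\text{for all } t\ge0,\tag{H1}\label{H1}\\
\PP^y\big(X_{t(s)}\in B_{Ks}\setminus B_s\big)\ge K^{-1}.\tag{H2}\label{H2}
\end{gather}
\end{defn}

\begin{prop}\label{p:zero}
Let Assumption A hold. For $x\in U$ and small $s$, let $r(s)$ be the largest solution of $\phi(x,r)=s$. Then $B_s:=B(x,r(s))$ satisfies ${\rm H}(K)$ at $0$, with $K$ depending only on $C_1,C_2,C_4,\dots,C_7$.
\end{prop}

\begin{proof}
Write $\phi(r):=\phi(x,r)$ and $Q:=C_1C_2^2>1$. All radii below tend to $0$ with $s$, and all centers tend to $x$. So Assumption A applies to them once $s$ is small.

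If $d(x,y)\le2r$, then \eqref{CE} at radius $4r$ and \eqref{US} give
\begin{equation}\label{e:comp}
\phi(r)\le Q\,\phi(y,r)\qquad\text{and}\qquad\phi(y,4r)\le Q\,\phi(r).
\end{equation}
Put $a:=\frac12\wedge C_4e^{-C_5}\wedge e^{-C_5Q}$. The lower bound in \eqref{SP}, with $n=\lfloor t/\phi(y,r)\rfloor+1$, yields
\begin{equation}\label{e:stay}
\PP^y(\tau_{B(y,r)}>t)\ge a^{1+t/\phi(r)}\qquad\text{whenever } d(x,y)\le2r \text{ and } t\ge0.
\end{equation}
Now let $r=r(s)$ and $y\in B_s$. Since $B(y,r)\subset B(x,2r)\subset B_{C_2s}$, \eqref{H1} holds for every $K\ge C_2\vee a^{-1}$.

For \eqref{H2}, we let the process leave $B(x,2r)$ without going far, and then keep it near its landing point. Fix an integer $n\ge1$ with $C_6e^{-C_7n}\le a^2/2$, and set
\[
L:=nQ,\qquad t:=Ls,\qquad R:=r(t)\ge r,\qquad\sigma:=\tau_{B(x,2r)}.
\]
We have $\sigma\le\tau_{B(y,4r)}$, and $t\ge n\phi(y,4r)$ by \eqref{e:comp}. Hence $\PP^y(\sigma\ge t)\le a^2/2$ by \eqref{SP}. On the other hand, $\PP^y(\tau_{B(y,R)}>t)\ge a^2$ by \eqref{e:stay}. As $B(y,R)\subset B(x,2R)$, it follows that
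\[
\PP^y\big(\sigma<t,\ 2r\le d(x,X_\sigma)<2R\big)\ge\PP^y\big(\sigma<t<\tau_{B(y,R)}\big)\ge a^2/2 .
\]
Suppose that $2r\le d(x,z)<2R$, and let $\rho:=d(x,z)/2\ge r$. Then $B(z,\rho)\subset B(x,3R)\setminus B(x,r)$, and $\PP^z(\tau_{B(z,\rho)}>t)\ge a^{1+L}$ by \eqref{e:stay}. The strong Markov property at $\sigma$ therefore gives
\[
\PP^y\big(X_t\in B(x,3R)\setminus B(x,r)\big)\ge a^{3+L}/2 .
\]
Since $\phi(3R)\le C_2^2Ls$, both conditions hold with $K:=C_2^2L\vee2a^{-3-L}$.
\end{proof}

In the rest of this section, Assumption B is in force. For large $r$ and fixed $b>0$,
\begin{equation}\label{e:vp}
\vp(r)\simeq\varPhi(r)\qquad\text{and}\qquad\lim_{r\to\infty}\vp(r+b)/\vp(r)=1 .
\end{equation}
Indeed, $\vp(r)\ge\varPhi(r/2)\log2$. Cutting the integral at the points $r/\ell^j$ and using \eqref{ULS} gives $\vp(r)\le\vp(R_\infty)+2\varPhi(r)\log\ell$. Finally, $\vp(r+b)-\vp(r)\le b\,\varPhi(r+b)/r$.

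Let $\nu_r$ be the restriction of $\mu$ to $B(o,r)$, normalized to have mass one. By \eqref{NDL} at radius $r/\eta^2$ and \eqref{VRD}, there is $c_0\in(0,1)$ such that for $r>R_\infty$, $y\in B(o,r)$ and Borel $A\subset M$,
\begin{equation}\label{e:doeblin}
\PP^y\big(X_{\varPhi(r/\eta)}\in A,\ \tau_{B(o,r/\eta^2)}>\varPhi(r/\eta)\big)\ge c_0\,\nu_r(A).
\end{equation}

\begin{prop}\label{p:infty}
The balls $B_s:=B(o,\vp^{-1}(s))$ satisfy ${\rm H}(K)$ at $\infty$ for some $K$.
\end{prop}

\begin{proof}
Let $s=\vp(r)$ be large and let $y\in B(o,r)$. Iterating \eqref{e:doeblin} with $A=B(o,r)$ gives
\[
\PP^y(\tau_{B(o,r/\eta^2)}>t)\ge c_0^{\,1+t/\varPhi(r/\eta)},\qquad t\ge0.
\]
Choose $\Lambda>1$ with $c_\mu\Lambda^{d_1}\ge2$. Then $\nu_{\Lambda r}(B(o,r))\le1/2$ by \eqref{VRD}, so \eqref{e:doeblin} at radius $\Lambda r$ gives
\[
\PP^y\big(X_{\varPhi(\Lambda r/\eta)}\in B(o,\Lambda r)\setminus B(o,r)\big)\ge c_0/2 .
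\]
By \eqref{ULS} and \eqref{e:vp}, the numbers $\varPhi(r/\eta)$, $\varPhi(\Lambda r/\eta)$, $\vp(r/\eta^2)$ and $\vp(\Lambda r)$ are all comparable to $s$. The two displays thus give \eqref{H1} and \eqref{H2} for large $K$.
\end{proof}

The next statement replaces Blumenthal's law at infinity. It uses that $\zeta=\infty$ almost surely, which is checked in Lemma \ref{l:cons}.

\begin{prop}\label{p:01}
Let $Z$ be a bounded $\sigma(X_t:t\ge0)$-measurable random variable with $Z\circ\theta_t=Z$ for all $t>0$. Then $Z$ is $\PP^y$-a.s.\ equal to a constant that does not depend on $y\in M$.
\end{prop}

\begin{proof}
Let $v(y):=\EE^y[Z]$, so that $\EE^y[Z\mid\sF_t]=v(X_t)$ and $v(y)=\EE^y[v(X_t)]$. Given $y,y'\in M$, take $r>R_\infty$ with $y,y'\in B(o,r)$. The laws of $X_{\varPhi(r/\eta)}$ under $\PP^y$ and $\PP^{y'}$ are probability measures on $M$, and both dominate $c_0\nu_r$ by \eqref{e:doeblin}. Hence
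\[
v(y)-v(y')\le(1-c_0)\big(\sup\nolimits_Mv-\inf\nolimits_Mv\big).
\]
Taking the supremum over $y,y'$ shows that $v$ is constant on $M$. By martingale convergence, $Z=\lim_{n\to\infty}v(X_n)$ almost surely.
\end{proof}

\section{Proofs of Theorems \ref{t:zero} and \ref{t:infty}}\label{s:proofs}

In the four lemmas of this section, $(B_s)$ is any family satisfying ${\rm H}(K)$ at $s_*\in\{0,\infty\}$. We put
\[
Z(\kappa):=\limsup_{s\to s_*}\frac{\sU(B_s,\kappa h(s))}{\kappa h(s)}\in[0,1],\qquad
\kappa_0:=\frac1{3K\log K},\qquad\gamma:=\frac{\log(1+K^{-1})}{\log K}.
\]
The numerator in $Z(\kappa)$ is monotone in $s$ and the denominator is continuous. So $s$ may be restricted to the rationals, and $Z(\kappa)$ is measurable. In expressions such as $e^{\pm n}$, the sign is $+$ if $s_*=\infty$ and $-$ if $s_*=0$.

We begin with monotonicity, which is proved as in \cite[Lemma 4.1]{CKL3}.

\begin{lem}\label{l:mono}
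If $\kappa<\kappa'$, then $(\kappa/\kappa')Z(\kappa)\le Z(\kappa')\le Z(\kappa)$.
\end{lem}

\begin{proof}
The first inequality holds because $\sU(B_s,t)$ is non-decreasing in $t$. For the second, define $s'>s$ by $\kappa h(s')=\kappa'h(s)$. Then $\sU(B_s,\kappa'h(s))\le\sU(B_{s'},\kappa h(s'))$, and $s'\to s_*$ as $s\to s_*$.
\end{proof}

The lower bound uses only \eqref{H1}.

\begin{lem}\label{l:lower}
If $z\in B_s$ for all $s$ near $s_*$, then $\PP^z\big(Z(\kappa)=1\text{ for all }\kappa\le\kappa_0\big)\ge K^{-2}$.
\end{lem}

\begin{proof}
Set $s_n:=e^{\pm n^2}$, $t_n:=\kappa_0h(Ks_n)$ and
\[
E_n:=\{\tau_{B_{Ks_n}}>t_n\},\qquad G_n:=\{\tau_{B_{s_n}}>s_n/K\}.
\]
On $E_n$, the ratio defining $Z(\kappa)$ equals $1$ at $s=Ks_n$ for every $\kappa\le\kappa_0$. It is therefore enough to show that $W:=\bigcup_{n\ge N}E_n$ has probability at least $K^{-2}$ for every large $N$.

We have $\log|\log(Ks_n)|\le3\log n$ for large $n$, and $s_n/s_m\ge e^{2m-1}$ whenever $s_m<s_n$. So for $N$ large and $m,n\ge N$,
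\begin{equation}\label{e:sparse}
K^{-t_n/s_n}\ge1/n,\qquad\text{and}\qquad t_m\le s_n/K\ \text{ if } s_m<s_n .
\end{equation}
Let $W_n\subset W$ be the union of the events $E_m$ with $m\ge N$ and $s_m<s_n$. By \eqref{e:sparse}, $G_n\setminus W_n\in\sF_{s_n/K}$. By \eqref{H1} with $s=t=s_n/K$, we have $\PP^z(G_n)\ge K^{-2}$. On $G_n$, the process stays in $B_{s_n}$ up to and including time $s_n/K$. The Markov property at that time, \eqref{H1} and \eqref{e:sparse} give
\[
\PP^z(E_n\setminus W_n)\ge\frac1{Kn}\,\PP^z(G_n\setminus W_n)\ge\frac{K^{-2}-\PP^z(W)}{Kn}.
\]
The events $E_n\setminus W_n$, $n\ge N$, are disjoint, while $\sum1/n=\infty$. Hence $\PP^z(W)\ge K^{-2}$.
\end{proof}

The upper bound uses only \eqref{H2}. The next lemma is the main step of the paper.

\begin{lem}\label{l:hole}
Fix $\kappa\ge1$. For all $s$ close enough to $s_*$,
\[
\sup_{y\in M}\EE^y\big[\sU(B_s,\kappa s)\big]\le5\kappa^{1-\gamma}s .
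\]
\end{lem}

\begin{proof}
Fix $y\in M$ and put $g(s,T):=\EE^y[\sU(B_s,T)]$. By the Markov property at time $u$ and \eqref{H2},
\[
\PP^y\big(X_{u+t(s)}\in B_{Ks}\setminus B_s\big)\ge K^{-1}\,\PP^y(X_u\in B_s).
\]
Integrating over $u\in[0,T]$ gives $\EE^y[\sU(B_{Ks}\setminus B_s,T+Ks)]\ge K^{-1}g(s,T)$. Now fill the hole by adding the inequality $\EE^y[\sU(B_s,T+Ks)]\ge g(s,T)$. The result is
\[
(1+K^{-1})\,g(s,T)\le g(Ks,T+Ks).
\]
Apply this $j:=\lfloor\log\kappa/\log K\rfloor$ times, starting from $T=\kappa s$. Since $K\ge2$ and $K^j\le\kappa$,
\[
(1+K^{-1})^j\,g(s,\kappa s)\le g\big(K^js,\ \kappa s+Ks+\dots+K^js\big)\le\kappa s+2K^js\le3\kappa s .
\]
It remains to note that $(1+K^{-1})^j\ge\frac23\kappa^\gamma$.
\end{proof}

\begin{lem}\label{l:upper}
For all $\kappa\ge1$ and $z\in M$, we have $Z(\kappa)\le110\,\kappa^{-\gamma}$, $\PP^z$-a.s.
\end{lem}

\begin{proof}
For a large integer $k$, set
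\[
s_k:=e^{\pm k},\qquad B:=B_{s_k},\qquad T:=\kappa s_k,\qquad q:=5\kappa^{-\gamma}T,\qquad n:=\lceil2\log k\rceil .
\]
We use Khas'minskii's argument. By Lemma \ref{l:hole} and the Markov property, for every starting point $y$ and every integer $p\ge1$,
\[
\EE^y\big[\sU(B,T)^p\big]=p!\int_{0<u_1<\dots<u_p<T}\PP^y(X_{u_1}\in B,\dots,X_{u_p}\in B)\,du_1\cdots du_p\le p!\,q^p .
\]
Thus $\EE^y[e^{\sU(B,T)/(2q)}]\le2$ for all $y$. The Markov property at times $T,2T,\dots$ gives $\EE^z[e^{\sU(B,nT)/(2q)}]\le2^n$, and so
\[
\PP^z\big(\sU(B,nT)\ge4qn\big)\le(2e^{-2})^n\le e^{-n}\le k^{-2}.
\]
By the Borel--Cantelli lemma, almost surely $\sU(B,nT)<4qn$ for all large $k$.

If $s\in[s_k/e,s_k]$, then $B_s\subset B$ and $e^{-1}T\log(k-1)\le\kappa h(s)\le nT$. These intervals cover all $s$ near $s_*$. Therefore, almost surely,
\[
Z(\kappa)\le\limsup_{k\to\infty}\frac{4qn}{e^{-1}T\log(k-1)}=40e\,\kappa^{-\gamma}\le110\,\kappa^{-\gamma}.\qedhere
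\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:zero}]
Fix $x\in U$ and take $(B_s)$ and $K$ from Proposition \ref{p:zero}. We have $B(x,r)\subset B_{\phi(x,r)}$, with equality when $r=r(s)$. So the left-hand side of \eqref{e:zero} is $Z(\kappa)$. It is $\sF_t$-measurable for every $t>0$, and by Blumenthal's zero-one law it is $\PP^x$-a.s.\ equal to a constant $f_0(x,\kappa)$. Lemma \ref{l:lower} now gives (P2), Lemma \ref{l:mono} with (P2) gives (P1), and Lemma \ref{l:upper} gives (P3). The constants $\kappa_0$ and $\gamma$ depend only on $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:infty}]
Take $(B_s)$ and $K$ from Proposition \ref{p:infty}. The shift $\theta_t$ changes an occupation time by at most $t$, so $Z(\kappa)\circ\theta_t=Z(\kappa)$. By Proposition \ref{p:01}, there is a constant $f_\infty(\kappa)$ such that $Z(\kappa)=f_\infty(\kappa)$, $\PP^z$-a.s., for every $z\in M$. This is \eqref{e:infty} for $x=o$. Lemmas \ref{l:mono}, \ref{l:lower} and \ref{l:upper} give the stated properties of $f_\infty$, with $\kappa_\infty=\kappa_0$.

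For general $x$, let $b:=d(o,x)$. Then $B(o,r-b)\subset B(x,r)\subset B(o,r+b)$. So for large $r$, the numerator in \eqref{e:infty} lies between the numerators for the center $o$ and the radii $r-b$ and $r+b$. By \eqref{e:vp}, the ratios of the three denominators tend to $1$. Hence the left-hand side of \eqref{e:infty} does not depend on $x$.
\end{proof}

\section{Appendix}

It remains to check that $X$ is conservative, as used in Proposition \ref{p:01}. Under the stronger hypotheses of \cite{CKL3}, this is part of \cite[Proposition 5.1]{CKL2}. We give a direct proof.

\begin{lem}\label{l:cons}
Under Assumption B, $\PP^y(\zeta=\infty)=1$ for all $y\in M$.
\end{lem}

\begin{proof}
Letting $r\to\infty$ in \eqref{e:doeblin} with $A=M$ gives $\PP^y(\zeta=\infty)\ge c_0$ for every $y\in M$. By \eqref{e:levy} and $J(\cdot,\{\partial\})=0$, it suffices to show that $X_{\zeta-}$ exists in $M$ almost surely on $\{\zeta<\infty\}$.

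Being locally compact and separable, $M$ carries a complete metric $\varrho$ that induces its topology. Put $\varrho(\partial,\cdot):=\infty$ on $M$, and fix $\eps>0$. Let $S_0:=0$ and
\[
S_{k+1}:=\inf\{u>S_k:\varrho(X_u,X_{S_k})>\eps\}\quad\text{if } S_k<\zeta,
\]
with $S_{k+1}:=\infty$ otherwise. For $t>0$, the events $A_k:=\{S_k<\zeta,\ S_k\le t\}$ decrease to an event $A$. On $A$, the path has no left limit in $M$ at time $\sup_kS_k\le t$, which forces $\zeta\le t$. The strong Markov property gives $\PP^y(A_k\cap\{\zeta=\infty\})\ge c_0\PP^y(A_k)$. Letting $k\to\infty$, we get $\PP^y(A)=0$.

As $t$ is arbitrary, almost surely on $\{\zeta<\infty\}$ there is $k$ with $S_k<\zeta\le S_{k+1}$. The path on $[S_k,\zeta)$ then has $\varrho$-diameter at most $2\eps$. This holds for $\eps=1,\frac12,\frac13,\dots$, so $X_{\zeta-}$ exists in $M$ by completeness.
\end{proof}

\begin{thebibliography}{99}

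\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, New York, 1968.

\bibitem{CKL1} S.~Cho, P.~Kim and J.~Lee, General law of iterated logarithm for Markov processes: Limsup law, arXiv:2102.01917.

\bibitem{CKL2} S.~Cho, P.~Kim and J.~Lee, General law of iterated logarithm for Markov processes: Liminf laws, arXiv:2206.08850.

\bibitem{CKL3} S.~Cho, P.~Kim and J.~Lee, Laws of the iterated logarithm for occupation times of Markov processes, arXiv:2211.06674.

\bibitem{CT} Z.~Ciesielski and S.~J. Taylor, First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path, \emph{Trans. Amer. Math. Soc.} {\bf 103} (1962), 434--450.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, A law of the iterated logarithm for total occupation times of transient Brownian motion, \emph{Comm. Pure Appl. Math.} {\bf 33} (1980), 365--393.

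\bibitem{Kh} R.~Z. Khas'minskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} {\bf 4} (1959), 309--318.

\bibitem{KKW} P.~Kim, T.~Kumagai and J.~Wang, Laws of the iterated logarithm for symmetric jump processes, arXiv:1504.06210.

\bibitem{LS} B.~Li and Y.~Sun, Near-diagonal lower bounds do imply sub-Gaussian upper bounds for heat kernels: where analysis meets probability, arXiv:2611.39189.

\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} {\bf 5} (1971), 299--308.

\end{thebibliography}

\end{document}
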